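# T-duality for the whole of twisted differential K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahle and Valentino proved T-duality for the geometrically invariant subgroup of the twisted differential K-theory of a principal torus bundle, assuming a list of axioms for that theory. We prove a duality theorem in the Bunke–Nikolaus model with no invariance assumption on the classes or on the B-field. It allows monodromy, non-compact bases and all of $O(n,n;\mathbb Z)$, and it is an equivalence of sheaves of spectra. Non-invariant classes are dual to winding modes, which we adjoin to the theory. We show that an enlargement is unavoidable and that none of the adjoined modes can be omitted.

## 1. Introduction

### 1.1 Previous results

Topological T-duality is an isomorphism of twisted K-groups. It is due to Bouwknegt–Evslin–Mathai [BEM] and Bunke–Rumpf–Schick [BRS]. Baraglia [Ba] extended it to torus bundles with monodromy. There are also equivariant [DS] and Real [Ba2] versions, which we do not treat.

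For differential K-theory, the best result I know is that of Kahle and Valentino [KV, Theorem 2.4]. For dual principal torus bundles with invariant flux, the push–pull map is an isomorphism between the subgroups of classes with invariant curvature. The proof assumes axioms for twisted differential K-theory, including a pushforward. Waldorf [W, §1] notes that it is unclear whether existing models, such as that of Bunke and Nikolaus [BN], satisfy them.

Han and Mathai [HM2] extended the Hori transform to non-invariant *differential forms* by exchanging momentum and winding, for principal circle bundles with invariant flux. They give loop space versions in [HM3, HM4]. Two of their ideas are used here. Our complex is a finite-dimensional version of the loop space complex of [HM1]. A Bismut–Chern form [Bi] of the Poincaré bundle appears as an integral kernel in [HM4].

### 1.2 Setting

Line bundles and gerbes carry unitary connections, and curvatures are normalised to have integral periods. A *morphism* of gerbes $\mathcal D:\mathcal G\to\mathcal G'$ is a stable isomorphism with a compatible connection. Its curvature is a 2-form $F_{\mathcal D}$, not required to vanish, with $dF_{\mathcal D}=H-H'$. Automorphisms of the trivial gerbe are line bundles. A *trivialisation* is a morphism to the trivial gerbe.

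Let $X$ be any manifold. An *affine torus bundle* $\pi:P\to X$ is a torsor under $\Lambda_{\mathbb R}/\Lambda$, where $\Lambda$ is a local system of lattices. Integration over fibres is normalised by $q_!(q^*\omega\wedge\alpha)=\omega\wedge q_!\alpha$. It commutes with $d$ and with contraction by $q$-related vector fields.

**Definition.** A *correspondence* consists of:

- affine torus bundles $P,Z,\hat P$ over $X$, with lattices $\Lambda,\Gamma,\hat\Lambda$;
- fibrewise affine maps $P\xleftarrow{p}Z\xrightarrow{\hat p}\hat P$ whose linear parts $p:\Gamma\to\Lambda$ and $\hat p:\Gamma\to\hat\Lambda$ are surjective, with $\ker p\cap\ker\hat p=0$;
- gerbes $\mathcal G$ on $P$ and $\hat{\mathcal G}$ on $\hat P$, topologically trivial on each fibre;
- a morphism $\mathcal D:p^*\mathcal G\to\hat p^*\hat{\mathcal G}$.

Over a ball $U\subset X$, choose trivialisations $s,\hat s$ of the gerbes. They turn $\mathcal D$ into a line bundle $Q$ on $Z_U$, with
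$$F_Q=F_{\mathcal D}+\hat p^*F_{\hat s}-p^*F_s. \tag{1}$$
Let $f\in\bigwedge^2\Gamma^*$ be the Chern class of $Q$ on a fibre. Call the correspondence *unimodular* if, on every fibre,
$$\Phi:\textstyle\bigwedge\Lambda^*\to\bigwedge\hat\Lambda^*,\qquad \Phi(\alpha)=\hat p_!(e^f\wedge p^*\alpha) \tag{2}$$
is bijective. Changing $s$ and $\hat s$ composes $\Phi$ with automorphisms $e^B$, so the condition does not depend on them.

Call the connection on $\mathcal D$ *harmonic* if, locally on $X$, one can choose $s,\hat s$ so that $F_Q$ restricts to the constant form $f$ on every fibre.

The *classical* case is $Z=P\times_X\hat P$, with the mixed component of $f$ a perfect pairing between $\Lambda$ and $\hat\Lambda$. This is the Poincaré condition of [BRS, Ba]. It is unimodular: in dual coordinates, and up to factors $e^B$, $\Phi$ sends $dx^J$ to $\pm d\hat x_{J^c}$.

Let $\nu=(\ker\hat p)_{\mathbb R}$, a flat vector bundle on $X$. We write $\hat{\mathcal G}-\nu$ for the twist obtained from $\hat{\mathcal G}$ by tensoring with the sphere bundle $S^{-\nu}$. If $\nu$ is trivialised, as for principal bundles, this lowers the degree by $\operatorname{rk}\nu$.

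### 1.3 Results

Let $\check K^k(P;\mathcal G)$ be the twisted differential K-theory of [BN]. It has an underlying class map $I$, a curvature map $R$, and a map $a$ from forms.

In §3 we define a complex $(\mathcal A_{\mathcal G},D)$ of forms on the space of straight loops in the fibres of $P$. It is the sum of the full twisted de Rham complex of $P$ and a contractible complex $\mathcal W_{\mathcal G}$ of winding modes. Using it as the complex of curvatures gives groups
$$\check K^k_{\mathcal L}(P;\mathcal G)=\check K^k(P;\mathcal G)\ \oplus\ \mathcal W_{\mathcal G}^{k-1}(X)/\operatorname{im}D. \tag{3}$$
They depend only on $P\to X$ and $\mathcal G$, not on a choice of dual. Write $\mathrm{inc}$ and $\mathrm{res}$ for the inclusion of, and projection to, the first summand.

**Theorem A.** *Consider a correspondence, with arbitrary connections on $\mathcal G$ and $\hat{\mathcal G}$.*

1. *There is a push–pull map $T=\hat p_!\circ\mathcal D\circ p^*:\check K^k(P;\mathcal G)\to\check K^k(\hat P;\hat{\mathcal G}-\nu)$ refining the topological transform $T_K$. The map $T_K$ is an isomorphism over every open subset of $X$ if and only if the correspondence is unimodular.*
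2. *The stable isomorphism underlying $\mathcal D$ admits a harmonic connection.*
3. *If the correspondence is unimodular and its connection is harmonic, there is a canonical isomorphism*
$$\mathbf T:\check K^k_{\mathcal L}(P;\mathcal G)\xrightarrow{\ \cong\ }\check K^k_{\mathcal L}(\hat P;\hat{\mathcal G}-\nu),$$
*induced by an equivalence of sheaves of spectra on $X$. With $\mathcal F$ the explicit transform (6),*
$$\mathrm{res}\circ\mathbf T\circ\mathrm{inc}=T,\qquad I\mathbf T=T_KI,\qquad R\mathbf T=\mathcal FR,\qquad \mathbf Ta=a\mathcal F.$$

Thus every correspondence that is a topological duality is also a duality of the full differential theories, for all B-fields.

Call a form *invariant* if it is locally preserved by translation by flat sections of $\Lambda_{\mathbb R}$. Let $\mathcal N$ be the space of forms on $P$ whose average over these translations is zero. Let $\check K_{\rm inv}$ be the subgroup of classes with invariant curvature.

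**Theorem B.** *Consider a classical correspondence with $F_{\mathcal D}$ invariant. Its connection is harmonic, and*
$$\check K^k(P;\mathcal G)=\check K^k_{\rm inv}(P;\mathcal G)\oplus a(\mathcal N^{k-1}).$$
*On the first summand $\mathbf T$ equals $T$, and is an isomorphism onto $\check K^k_{\rm inv}(\hat P;\hat{\mathcal G}-\nu)$. The second summand is the kernel of $T$, and $\mathbf T$ embeds it in the winding summand of the dual side.*

A Kahle–Valentino pair gives such a correspondence [KV, Lemma 2.2 and §A.4]. Its curvature is $F_{\mathcal D}=\pm\langle\Theta\wedge\hat\Theta\rangle$, where $\Theta,\hat\Theta$ are the connection forms. So Theorem B contains their theorem, now without axioms.

When $X$ is a point and the gerbes are trivial, the complexification of $\mathcal A$ splits into Fourier *sectors*. They are indexed by a winding $w\in\Lambda$ and a momentum $m\in\Lambda^*$ with $m(w)=0$. Ordinary forms have $w=0$. We will see that $\mathcal F$ permutes the sectors by an isometry of the quadratic form $m(w)$.

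**Theorem C (sharpness).** *Let $X$ be a point and $\mathbb T=\mathbb R^n/\mathbb Z^n$, $n\ge1$.*

1. *Let $\mathcal P$ be the Poincaré bundle on $\mathbb T\times\hat{\mathbb T}$. Each translation $\tau_t$ of $\mathbb T$ is a symmetry of this correspondence: $(\tau_t\times1)^*\mathcal P\cong\mathcal P\otimes\hat p^*J_t^{-1}$ with $J_t$ flat. Let $\Psi:\check K^k(\mathbb T)\to\check K^{k-n}(\hat{\mathbb T})$ be any homomorphism with $\Psi\tau_t^*=J_t\Psi$ for all $t$. Then $\Psi$ kills $a(\mathcal N^{k-1})$, which is infinite-dimensional for odd $k$.*
2. *Every element of $O(n,n;\mathbb Z)$ is the isometry of a unimodular correspondence. Every sector is the image of a sector of ordinary forms under one of these dualities.*

## 2. A lattice lemma

The passage from topological to differential duality rests on the following integrality statement. Attaching an isometry to a Fourier–Mukai transform through the spinor representation is familiar for abelian varieties [GLO].

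For $(w,m)\in\Lambda\oplus\Lambda^*$, let $\mathrm{cl}(w,m)=\iota_w+m\wedge$, acting on $\bigwedge\Lambda^*$. Then $\mathrm{cl}(w,m)^2=m(w)$.

**Lemma 1.** *Let $p:\Gamma\to\Lambda$ and $\hat p:\Gamma\to\hat\Lambda$ be surjections of lattices, whose kernels may intersect. Let $f\in\bigwedge^2\Gamma^*$, and suppose that (2) is bijective.*

*(a) The map $j:\Gamma\to\Lambda\oplus\hat\Lambda\oplus\Gamma^*$, $j\gamma=(p\gamma,\hat p\gamma,\iota_\gamma f)$, is injective with torsion-free cokernel.*

*(b) Let $L=\{(\gamma,m,\hat m)\in\Gamma\oplus\Lambda^*\oplus\hat\Lambda^*:\ \iota_\gamma f=p^*m-\hat p^*\hat m\}$. The maps*
$$(\gamma,m,\hat m)\mapsto(p\gamma,m),\qquad(\gamma,m,\hat m)\mapsto(\hat p\gamma,\hat m)$$
*are isomorphisms from $L$ onto $\Lambda\oplus\Lambda^*$ and $\hat\Lambda\oplus\hat\Lambda^*$. The resulting isomorphism $g$ between these two lattices is an isometry, characterised by $\Phi\,\mathrm{cl}(v)=\mathrm{cl}(gv)\,\Phi$.*

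*Proof.* (a) It suffices to show that $j$ is injective modulo every prime $\ell$. Suppose that $j\gamma\equiv0$ and $\gamma\not\equiv0$ modulo $\ell$. The form $e^f$ is integral and $\iota_\gamma e^f=\iota_\gamma f\wedge e^f$. Hence for all integral $\alpha,\beta$,
$$\iota_\gamma(\hat p^*\beta\wedge e^f\wedge p^*\alpha)\equiv0\pmod\ell.$$
Modulo $\ell$, the map $\iota_\gamma$ is injective on the top exterior power. So $\int\beta\wedge\Phi\alpha\equiv0$ for all $\alpha,\beta$. This contradicts the surjectivity of $\Phi$.

(b) As $\Phi$ is bijective, $\Lambda$ and $\hat\Lambda$ have the same rank $n$. For $(\gamma,m,\hat m)\in L_{\mathbb Q}$,
$$\mathrm{cl}(\hat p\gamma,\hat m)\Phi\alpha=\hat p_!\big(e^f\wedge(\iota_\gamma f+\hat p^*\hat m+\iota_\gamma)p^*\alpha\big)=\Phi\,\mathrm{cl}(p\gamma,m)\alpha.$$
A rational vector $v$ is zero if and only if $\mathrm{cl}(v)=0$. It is integral if and only if $\mathrm{cl}(v)$ preserves the integral exterior algebra. To see both, apply $\mathrm{cl}(v)$ to $1$ and to 1-forms. Hence $(p\gamma,m)$ and $(\hat p\gamma,\hat m)$ vanish together, and are integral together.

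If they vanish, then $j\gamma=0$, so $\gamma=0$. Both projections are therefore injective on $L_{\mathbb Q}$. Counting equations gives $\dim L_{\mathbb Q}\ge2n$, so both are rationally bijective. If the two vectors are integral, then $j\gamma$ is integral, and $\gamma$ is integral by (a). Finally, squaring the Clifford operators shows that $g$ is an isometry. ∎

## 3. Forms on straight loops

Let $\mathcal LP=P\times_X\Lambda$, a covering space of $P$. The point $(x,w)$ represents the loop $t\mapsto x+tw$. Loop rotation is the circle action $(x,w)\mapsto(x+tw,w)$. Let $\xi$ be its generating vector field.

In a chart $P_U=U\times\mathbb T$, a complex form on $\mathcal LP_U$ is a family $(\omega_w)_{w\in\mathbb Z^n}$ of forms on $U\times\mathbb T$. Call it *Schwartz* if each $C^k$-norm of $\omega_w$ on each compact set decays faster than every power of $|w|$. Call it *tempered* if these norms grow at most polynomially. Both notions are independent of the chart.

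Let $b$ have degree $-2$. Define $\mathcal A(U)$ to be the space of forms on $\mathcal LP_U$, with coefficients in $\mathbb C[b^{\pm1}]$, that are Schwartz, rotation invariant, and *real* in the sense that $\omega_{-w}=\overline{\omega_w}$. Put
$$D=d+2\pi i\,b^{-1}\iota_\xi .$$
This is a derivation of degree one that preserves reality. Since $D^2=2\pi i\,b^{-1}\mathrm{Lie}_\xi$, it makes $\mathcal A$ a complex of sheaves on $X$. Its terms are $C_X^\infty$-modules.

Let $Q$ be a line bundle on $P_U$. Let $\mathrm{hol}_Q$ be its holonomy, a function on $\mathcal LP_U$. Let $\bar F_Q$ be the rotation average of the pullback of $F_Q$. Define
$$\mathrm{Bch}(Q)=\mathrm{hol}_Q\cdot e^{b\bar F_Q}.$$
The variation formula for holonomy is
$$d\,\mathrm{hol}_Q=-2\pi i\,\mathrm{hol}_Q\cdot\iota_\xi\bar F_Q. \tag{4}$$
It gives $D\,\mathrm{Bch}(Q)=0$.

In a chart, $(\bar F_Q)_w$ is an average of translates of $F_Q$. Its $C^k$-norms are therefore bounded independently of $w$. By (4), the $k$-th derivatives of $\mathrm{hol}_Q$ are $O((1+|w|)^k)$. So $\mathrm{Bch}(Q)$ is tempered. It is also real, rotation invariant and multiplicative in $Q$. Multiplication by it is thus an automorphism of $\mathcal A|_U$.

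Now let $\mathcal G$ be a gerbe on $P$ that is topologically trivial on fibres. Define $\mathcal A_{\mathcal G}$ by gluing. A section assigns a section $\omega_s$ of $\mathcal A$ to each trivialisation $s$ of $\mathcal G$ over a set $P_U$, compatibly with restriction, such that
$$\omega_{Q\circ s}=\mathrm{Bch}(Q)\,\omega_s.$$
Let $\Omega_{\mathcal G}=(\Omega_P[b^{\pm1}],d+bH)$ be the real twisted de Rham complex. The map $\omega\mapsto(e^{bF_s}\omega)_s$ identifies $\pi_*\Omega_{\mathcal G}$ with the part of $\mathcal A_{\mathcal G}$ supported on $w=0$. Hence
$$\mathcal A_{\mathcal G}=\pi_*\Omega_{\mathcal G}\oplus\mathcal W_{\mathcal G}, \tag{5}$$
where $\mathcal W_{\mathcal G}$ is the part supported on $w\neq0$.

**Lemma 2.** *The complex $\mathcal W_{\mathcal G}$ is contractible.*

*Proof.* This is the usual localisation argument; compare [HM2]. Patch the $\Lambda_{\mathbb R}$-valued forms $dx$ of the charts by a partition of unity on $X$. This gives an invariant connection form $\Theta$ on $P$. Choose a metric on $\Lambda_{\mathbb R}$, and for $w\ne0$ put
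$$\beta_w=\frac{b}{2\pi i}\,\frac{\langle w,\Theta\rangle}{\langle w,w\rangle}.$$
Then $D\beta=1+d\beta$, and $d\beta$ is nilpotent. The form $\zeta=\beta(1+d\beta)^{-1}$ is tempered, real and rotation invariant, and $D\zeta=1$. Multiplication by $\zeta$ commutes with the gluing maps and is a contraction. ∎

## 4. The Fourier transform

Let $\mathfrak o$ be the real orientation line of $\nu$, placed in degree $\operatorname{rk}\nu$. For a correspondence with local trivialisations $s,\hat s$, define
$$(\mathcal F\omega)_{\hat w}=\sum_{\gamma\in\Gamma,\ \hat p\gamma=\hat w}\hat p_!\big(\mathrm{Bch}(Q)_\gamma\wedge p^*\omega_{p\gamma}\big). \tag{6}$$
This is push–pull along $\mathcal LP\leftarrow\mathcal LZ\to\mathcal L\hat P$ with kernel $\mathrm{Bch}(Q)$.

**Proposition 3.** *For a unimodular correspondence with harmonic connection, (6) converges and defines an isomorphism of complexes of sheaves*
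$$\mathcal F:\mathcal A_{\mathcal G}\to\mathcal A_{\hat{\mathcal G}}\otimes\mathfrak o.$$
*Moreover $\mathrm{res}\circ\mathcal F\circ\mathrm{inc}$ is the Hori transform $T_\Omega\omega=\hat p_!(e^{bF_{\mathcal D}}\wedge p^*\omega)$.*

*Proof.* Changing $s,\hat s$ by line bundles $Q_1,Q_2$ replaces $Q$ by $\hat p^*Q_2\otimes Q\otimes p^*Q_1^{-1}$. Each term of (6) is then multiplied by $\mathrm{Bch}(Q_2)_{\hat w}$. So (6) respects the gluing, and we may work locally with convenient trivialisations.

Use a local section of $Z$, and its images in $P$ and $\hat P$, as origins. Then $p$ and $\hat p$ are linear maps of tori, independent of the base point $u\in U$. Choose $s,\hat s$ so that $F_Q$ restricts to $f$ on the fibres. Then $(\bar F_Q)_\gamma=f+\rho_\gamma$, where $\rho_\gamma$ lies in the ideal generated by the $du^j$ and has $C^k$-norms bounded in $\gamma$. Solving (4) along the fibres gives
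$$\mathrm{Bch}(Q)_\gamma(u,z)=\chi_\gamma(u)\,e^{-2\pi i f(\gamma,z)}\,e^{bf}e^{b\rho_\gamma}. \tag{7}$$
Here $|\chi_\gamma|=1$, and the $k$-th derivatives of $\chi_\gamma$ are $O((1+|\gamma|)^k)$.

We first show that $\mathcal F$ is a bijection between the spaces of *all* Schwartz forms.

*Convergence.* Let $\lambda(\gamma)$ be the restriction of $\iota_\gamma f$ to $\ker\hat p$. Integrate by parts along the fibres of $\hat p$ and use the decay of $\omega$. For every $N$, the $C^k$-norm of the $\gamma$-term of (6) on a compact set is at most
$$C_{k,N}\,(1+|\gamma|)^k\,(1+|\lambda(\gamma)|)^{-N}\,(1+|p\gamma|)^{-N},$$
where $C_{k,N}$ is controlled by finitely many Schwartz seminorms of $\omega$.

The linear map $\gamma\mapsto(p\gamma,\lambda(\gamma))$ is injective. Indeed, an element $\gamma$ of its kernel gives an element $(\gamma,0,\hat m)\in L$ with zero first projection, so $\gamma=0$ by Lemma 1. Hence $|\gamma|\le C(|p\gamma|+|\lambda(\gamma)|)$, and the terms decay rapidly in $\gamma$. So $\mathcal F$ is a continuous map between the spaces of Schwartz forms.

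*The leading term.* Let $\mathcal F_0$ be the operator obtained by omitting $e^{b\rho_\gamma}$ from (7). It satisfies the same estimate. Consider a form supported on one winding $w$ and equal there to $\varphi(u)\wedge e^{2\pi i m(x)}\alpha$, with $\varphi\in\Omega(U)$ and $\alpha\in\bigwedge\Lambda^*$.

The $\gamma$-term of its transform vanishes unless $p\gamma=w$ and $p^*m-\iota_\gamma f$ vanishes on $\ker\hat p$. The second condition says that $(\gamma,m,\hat m)\in L$ for some $\hat m$. By Lemma 1 there is exactly one such $\gamma$, and it depends linearly on $(w,m)$. With $(\hat w,\hat m)=g(w,m)$, the transform is supported on $\hat w$ and equals
$$\chi_\gamma(u)\,\varphi(u)\wedge e^{2\pi i\hat m(\hat x)}\,\Phi_b(\alpha),\qquad \Phi_b(\alpha)=\hat p_!(e^{bf}\wedge p^*\alpha). \tag{8}$$
In each degree, $\Phi_b$ is the even or odd part of $\Phi$, so it is bijective.

A form is Schwartz exactly when its Fourier coefficients and all their $u$-derivatives decay rapidly in $(w,m)$, locally uniformly in $u$. This condition is preserved by the lattice isomorphisms $g^{\pm1}$ and by multiplication by $\chi_\gamma^{\pm1}$. So $\mathcal F_0$ is bijective.

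*The correction.* The operator $\mathcal F_0$ preserves the number of factors $du^j$, while $\mathcal F-\mathcal F_0$ raises it. Hence $\mathcal F_0^{-1}(\mathcal F-\mathcal F_0)$ is nilpotent, and $\mathcal F$ is bijective on Schwartz forms.

*The differential.* The rotation field of $\mathcal LZ$ projects to those of $\mathcal LP$ and $\mathcal L\hat P$, and $D\,\mathrm{Bch}(Q)=0$. So $\mathcal FD=D\mathcal F$ on Schwartz forms. Then $\mathcal F$ also commutes with $D^2$, so it identifies the rotation invariant forms on the two sides. It commutes with the real structures because $\mathrm{Bch}(Q)$ is real. Thus it restricts to the claimed isomorphism.

Finally, only $\gamma=0$ satisfies $p\gamma=\hat p\gamma=0$. Together with (1), this gives $\mathrm{res}\circ\mathcal F\circ\mathrm{inc}=T_\Omega$. ∎

## 5. Differential K-theory and its pushforward

### 5.1 Triples

Let $\mathbb H$ be the Eilenberg–Mac Lane functor from complexes of sheaves of real vector spaces on a manifold $Y$ to sheaves of spectra on $Y$. It is lax monoidal and inverts quasi-isomorphisms. If the terms of $M$ are $C_Y^\infty$-modules, then $\mathbb HM(U)$ is the Eilenberg–Mac Lane spectrum of $M(U)$ [BNV]. On such complexes $\mathbb H$ therefore commutes with direct images.

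A *triple* $\mathsf E=(E,M,c)$ consists of a sheaf of spectra $E$, a complex of sheaves $M$, and a map $c:E\to\mathbb HM$. A morphism consists of a *spectral part* $e:E\to E'$, a chain map $\phi:M\to M'$ called its *form part*, and a homotopy $c'e\simeq\mathbb H\phi\circ c$.

Triples form an ∞-category. A morphism is an equivalence if $e$ is an equivalence and $\phi$ is an isomorphism. Tensor products are taken componentwise, over the sphere spectrum $\mathbb S$ and over $\mathbb R$. Direct images are also taken componentwise.

Following [HS, BN], put
$$\mathrm{Diff}^k\mathsf E=E\times_{\mathbb HM}\mathbb H(M^{\ge k}),\qquad \check{\mathsf E}^k(U)=\pi_{-k}\big(\mathrm{Diff}^k\mathsf E(U)\big),$$
where $M^{\ge k}$ is the naive truncation. These are functors of the triple. Note that a quasi-isomorphism on form parts does not suffice to give an isomorphism on $\check{\mathsf E}^k$.

When the terms of $M$ are $C_Y^\infty$-modules, there is a natural exact sequence
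$$E^{k-1}(U)\xrightarrow{c}M^{k-1}(U)/\operatorname{im}d\xrightarrow{a}\check{\mathsf E}^k(U)\xrightarrow{I}E^k(U)\to0. \tag{9}$$
There is also a natural curvature map $R$ to the cycles in $M^k(U)$, with $Ra=d$.

Write $\mathrm{Map}_\phi(\mathsf E,\mathsf E')$ for the space of morphisms with form part $\phi$.

**Lemma 4.** *The following operations induce equivalences between spaces of morphisms with prescribed form part:*

*(a) precomposition with a morphism whose spectral part is an equivalence;*

*(b) postcomposition with a morphism whose spectral part is an equivalence and whose form part is a quasi-isomorphism.*

*Proof.* The space $\mathrm{Map}_\phi(\mathsf E,\mathsf E')$ is the homotopy fibre of $\mathrm{Map}(E,E')\to\mathrm{Map}(E,\mathbb HM')$ over $\mathbb H\phi\circ c$. Each operation is an equivalence on both mapping spaces and respects the base point. ∎

### 5.2 The input from Bunke–Nikolaus

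We use the construction of differential twists from gerbes in [BN, §§4 and 10]; see also [BN, §1.2] and [GS, §3.1]. Signs are chosen so that a line bundle acts by its Chern character. The construction provides the following.

- A gerbe $\mathcal G$ on $Y$ determines a triple $\mathsf K_{\mathcal G}=(K_{\mathcal G},\Omega_{\mathcal G},\mathrm{ch})$. Here $K_{\mathcal G}$ is the locally constant sheaf of twisted K-theory spectra. The trivial gerbe gives $KU$ with its Chern character.
- A morphism $\mathcal D:\mathcal G\to\mathcal G'$ induces an equivalence $\mathsf K_{\mathcal G}\to\mathsf K_{\mathcal G'}$ with form part $e^{bF_{\mathcal D}}$.
- A smooth map $q:W\to Y$ induces $q^*:\mathsf K_{\mathcal G}\to q_*\mathsf K_{q^*\mathcal G}$. Its form part is pullback. Its spectral part is adjoint to an equivalence $q^{-1}K_{\mathcal G}\simeq K_{q^*\mathcal G}$.

By definition, $\check K^k(Y;\mathcal G)=\check{\mathsf K}_{\mathcal G}^k(Y)$.

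Let $\nu$ be a flat bundle of rank $r$ on $Y$, with orientation line $\mathfrak o$ in degree $r$. The Hurewicz map defines a triple $\mathsf O_\nu=(S^{-\nu},\Omega_Y\otimes\mathfrak o,h)$. Put
$$\mathsf K_{\mathcal G-\nu}=(K_{\mathcal G}\otimes S^{-\nu},\ \Omega_{\mathcal G}\otimes\mathfrak o,\ \mathrm{ch}\wedge h).$$
The wedge product gives a morphism $\mathsf K_{\mathcal G}\otimes\mathsf O_\nu\to\mathsf K_{\mathcal G-\nu}$ whose spectral part is the identity. For $\nu=0$ we write $\mathsf S_Y=(\mathbb S,\Omega_Y,h)$ in place of $\mathsf O_\nu$.

### 5.3 The pushforward

**Proposition 5.** *Let $q:W\to Y$ be an affine torus bundle with vertical tangent bundle $q^*\nu$, and let $\mathcal G$ be a gerbe on $Y$. There is a canonical morphism*
$$q_!:q_*\mathsf K_{q^*\mathcal G}\to\mathsf K_{\mathcal G-\nu}.$$
*Its spectral part is the topological pushforward, and its form part is integration over the fibre.*

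*Proof.* The fibrewise Pontryagin–Thom construction [MS] gives a map $q_*\mathbb S\to S^{-\nu}$. Consider the two composites
$$q_*\mathbb S\to S^{-\nu}\to\mathbb H(\Omega_Y\otimes\mathfrak o),\qquad q_*\mathbb S\to\mathbb H(q_*\Omega_W)\xrightarrow{q_!}\mathbb H(\Omega_Y\otimes\mathfrak o).$$
The stalks of $q_*\mathbb S$ are duals of an $r$-dimensional finite complex, so they have no homotopy below degree $-r$. The target has a single homotopy sheaf, in degree $-r$. The space of maps between them is therefore discrete, and a map is determined by its effect on $\pi_{-r}(q_*\mathbb S)=R^rq_*\mathbb Z$.

Both composites induce evaluation on the fundamental class of the fibre. They are thus homotopic through a contractible space of homotopies. This gives a canonical morphism $t:q_*\mathsf S_W\to\mathsf O_\nu$.

Pullback and wedge product give a morphism
$$\mu:\mathsf K_{\mathcal G}\otimes q_*\mathsf S_W\to q_*(\mathsf K_{q^*\mathcal G}\otimes\mathsf S_W)\to q_*\mathsf K_{q^*\mathcal G}.$$
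Its spectral part is the projection map $K_{\mathcal G}\otimes q_*\mathbb S\to q_*q^{-1}K_{\mathcal G}$. This is an equivalence, because $K_{\mathcal G}$ is locally constant and the fibre is a finite complex.

The composite
$$\mathsf K_{\mathcal G}\otimes q_*\mathsf S_W\xrightarrow{1\otimes t}\mathsf K_{\mathcal G}\otimes\mathsf O_\nu\to\mathsf K_{\mathcal G-\nu}$$
has form part $\omega\otimes\alpha\mapsto\omega\wedge q_!\alpha=q_!(q^*\omega\wedge\alpha)$. By Lemma 4(a), it factors through $\mu$ by a morphism with form part $q_!$, uniquely up to contractible choice. The spectral part of that morphism is the Pontryagin–Thom pushforward by construction. ∎

In particular $q_!\,a(\omega)=a(q_!\omega)$ and $R\,q_!=q_!\,R$. For principal torus bundles the vertical Todd form is $1$, so these are the pushforward properties used in [KV].

## 6. Proof of Theorem A

**Part 1.** Take direct images to $X$ and compose $p^*$, $\mathcal D$ and $\hat p_!$. This gives a morphism of triples
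$$T:\pi_*\mathsf K_{\mathcal G}\to\hat\pi_*\mathsf K_{\hat{\mathcal G}-\nu}$$
with spectral part $T_K$ and form part $T_\Omega$.

The source and target of $T_K$ are locally constant. So $T_K$ is an equivalence if and only if it is one over small balls $U$. Over such a ball, trivialise the gerbes and $\nu$.

The Chern character identifies the K-theory of a torus with its integral cohomology; this follows from the case of a circle and the Künneth theorem. So it identifies the homotopy groups of the two sides with $\bigwedge\Lambda^*[b^{\pm1}]$ and a shift of $\bigwedge\hat\Lambda^*[b^{\pm1}]$. Since $T$ is a morphism of triples, $T_K$ acts on these groups as $T_\Omega$ acts on cohomology. By (1), that action is $\Phi_b$. Hence $T_K$ is an equivalence exactly when $\Phi$ is bijective.

**Part 2.** Cover $X$ by balls $U_i$ with trivialisations. On $Z_{U_i}$, the form $F_Q$ differs from its constant representative by an exact form. So $\mathcal D$ has a connection $\nabla_i$ over $U_i$ for which $F_Q$ is constant. Connections on $\mathcal D$ form an affine space. Put $\nabla=\sum\kappa_i\nabla_i$, where $(\kappa_i)$ is a subordinate partition of unity on $X$.

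Near a given point of $X$, fix trivialisations $s,\hat s$. They differ from those chosen over $U_i$ by line bundles, whose curvatures are constant forms plus exact forms. With respect to $s,\hat s$, the fibrewise curvature of $Q$ for $\nabla_i$ is therefore $f+p^*dA_i+\hat p^*d\hat A_i$, for some 1-forms $A_i,\hat A_i$. The $\kappa_i$ are constant on fibres, so the fibrewise curvature for $\nabla$ is
$$f+p^*d\Big(\sum\kappa_iA_i\Big)+\hat p^*d\Big(\sum\kappa_i\hat A_i\Big).$$
Absorbing the two sums into the connections of $s$ and $\hat s$ leaves $f$. So $\nabla$ is harmonic.

**Part 3.** Define a triple on $X$ by
$$\mathsf L_{\mathcal G}=\pi_*\mathsf K_{\mathcal G}\oplus(0,\mathcal W_{\mathcal G},0),$$
and put $\check K_{\mathcal L}^k(P;\mathcal G)=\check{\mathsf L}_{\mathcal G}^k(X)$. By (5), the complex of this triple is $\mathcal A_{\mathcal G}$, and (9) gives the decomposition (3). Define $\mathsf L_{\hat{\mathcal G}-\nu}$ in the same way, with complex $\mathcal A_{\hat{\mathcal G}}\otimes\mathfrak o$.

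The morphisms $\mathrm{inc}$ and $\mathrm{res}$ are the identity on spectra. By Lemma 2 they are quasi-isomorphisms on forms. By Lemma 4 and the last statement of Proposition 3, composing with them gives an equivalence
$$\mathrm{Map}_{\mathcal F}(\mathsf L_{\mathcal G},\mathsf L_{\hat{\mathcal G}-\nu})\xrightarrow{\ \simeq\ }\mathrm{Map}_{T_\Omega}(\pi_*\mathsf K_{\mathcal G},\hat\pi_*\mathsf K_{\hat{\mathcal G}-\nu}).$$
So there is a morphism $\mathbf T$ with form part $\mathcal F$, together with a homotopy $\mathrm{res}\circ\mathbf T\circ\mathrm{inc}\simeq T$. This pair is unique up to contractible choice.

The spectral part of $\mathbf T$ is $T_K$, an equivalence by Part 1. Its form part is an isomorphism by Proposition 3. Hence $\mathbf T$ is an equivalence of triples, and $\mathrm{Diff}^k\mathbf T$ is an equivalence of sheaves of spectra for every $k$. The remaining formulas express the naturality of $I$, $R$ and $a$. ∎

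## 7. Proof of Theorem B

*Harmonicity.* We have $p^*H-\hat p^*\hat H=dF_{\mathcal D}$. Translating in one factor at a time shows that $H$ and $\hat H$ are invariant. On a fibre $\mathbb T\times\hat{\mathbb T}$ the form $F_{\mathcal D}$ is constant, so $p^*H=\hat p^*\hat H$ there. This forces $H$ and $\hat H$ to vanish on fibres.

Hence $F_s$ and $F_{\hat s}$ are closed on fibres. Using the Green operator of a flat torus, we can change the connections of $s$ and $\hat s$, smoothly in $u$, so that these forms are constant on fibres. By (1), the connection on $\mathcal D$ is harmonic.

*The splitting.* Since $H$ is invariant, $\Omega_{\mathcal G}(P)=\Omega_{\rm inv}\oplus\mathcal N$ as complexes. For the untwisted differential, averaging is a quasi-isomorphism in every chart. The sheaves involved are fine, so $(\mathcal N,d)$ is acyclic.

It follows that $(\mathcal N,d+bH)$ is acyclic. Indeed, the component of lowest form degree of a cycle is $d$-exact in $\mathcal N$, so it can be removed by subtracting a boundary. Now repeat.

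Therefore $R$ maps $a(\mathcal N^{k-1})$ bijectively onto the cycles in $\mathcal N^k$. This proves the decomposition in the theorem. Removing this summand from (9) leaves an exact sequence
$$K^{k-1}(P;\mathcal G)\to\Omega^{k-1}_{\rm inv}/\operatorname{im}(d+bH)\to\check K^k_{\rm inv}(P;\mathcal G)\to K^k(P;\mathcal G)\to0. \tag{10}$$
The same holds on $\hat P$.

*The map $T$.* Since $F_{\mathcal D}$ is invariant, $T_\Omega$ kills $\mathcal N$ and takes values in invariant forms. In dual coordinates, the restriction of $F_{\mathcal D}$ to the fibre over $u$ is
$$p^*B_u+\hat p^*\hat B_u+\sum_j dx^j\wedge d\hat x_j,$$
with $B_u,\hat B_u$ constant forms.

On invariant forms, consider the part of $T_\Omega$ that preserves the number of factors $du^j$. It is the composite of $e^{bB_u}$, the map $dx^J\mapsto\pm b^{n-|J|}d\hat x_{J^c}$, and $e^{b\hat B_u}$. So it is bijective. The rest of $T_\Omega$ raises that number. As in Proposition 3, $T_\Omega$ is therefore an isomorphism of the invariant complexes.

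The five lemma applied to (10) shows that $T$ is an isomorphism of the invariant subgroups. Hence $\ker T=a(\mathcal N^{k-1})$.

*The map $\mathbf T$.* For $\gamma=(0,\hat w)$ we have $(\bar F_Q)_\gamma=F_{\mathcal D}+\hat p^*(\bar F_{\hat s})_{\hat w}-p^*F_s$. By (7), the holonomy depends on $x$ only through the factor $e^{2\pi i\hat w\cdot x}$. So for an ordinary form $\omega$,
$$(\mathcal F\,\mathrm{inc}\,\omega)_{\hat w}=\psi_{\hat w}\wedge\hat p_!\big(e^{2\pi i\hat w\cdot x}\,e^{bF_{\mathcal D}}\wedge p^*\omega\big),$$
where $\psi_{\hat w}$ is a form on $\hat P_U$. If $\omega$ is invariant, this vanishes for $\hat w\ne0$.

By Lemma 2, $R$ is injective on the winding summand of (3). So for an invariant class $y$, the class $\mathbf T\,\mathrm{inc}\,y$ has no winding component and equals $\mathrm{inc}\,Ty$. For $y\in a(\mathcal N^{k-1})$ we have $\mathrm{res}\,\mathbf T\,\mathrm{inc}\,y=Ty=0$. So the isomorphism $\mathbf T$ embeds this summand in the winding summand. ∎

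## 8. Proof of Theorem C

**Part 1.** The flat bundle $J_t$ acts trivially on forms. It therefore acts trivially on $K^*(\hat{\mathbb T})$, which embeds in de Rham cohomology. So $J_t-1$ maps $\check K^*(\hat{\mathbb T})$ into the image of $a$, and it kills that image. Hence $(J_t-1)^2=0$, and $\Psi\circ(\tau_t^*-1)^2=0$.

Choose a Diophantine $t$, so that $|e^{2\pi i m(t)}-1|\ge c|m|^{-N}$ for some $c,N>0$ and all $m\ne0$. By Fourier series, $\tau_t^*-1$ is bijective on $\mathcal N$. Therefore $\Psi$ kills $a(\mathcal N^{k-1})$. For odd $k$, the functions of mean zero inject into this group, as one sees by applying $R$.

**Part 2.** Over a point, lattice data $(\Gamma,p,\hat p,f)$ as in Lemma 1 with $\ker p\cap\ker\hat p=0$ define a unimodular harmonic correspondence. Take trivial gerbes and a line bundle of constant curvature $f$. By (8), it permutes sectors by $g$. The following isometries occur.

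- Take $\Gamma=\Lambda$, $p=1$, $\hat p=A\in GL_n(\mathbb Z)$ and $f=0$. Then $g(w,m)=(Aw,m\circ A^{-1})$.
- Take $\Gamma=\Lambda$, $p=\hat p=1$ and $f=B$. Then $g(w,m)=(w,m-\iota_wB)$.
- Let $\Gamma$ have coordinates $(x^1,\hat x^1,x^2,\dots,x^n)$, with the evident projections and $f=d\hat x^1\wedge dx^1$. Then $g$ exchanges $w^1$ and $m_1$.

Let $G$ be the group these generate. Any null vector $(w,m)$ can be moved by $G$ to one with $w=0$. To do so, first make $w$ a multiple of $e_1$. If $w\neq0$, then $m_1=0$, and the exchange finishes the job. This will prove the statement about sectors, once we know that every element of $G$ occurs.

It is well known that $G=O(n,n;\mathbb Z)$ [GPR]; here is a proof. Let $g$ be an isometry. By the previous paragraph we may assume, modulo $G$, that $g$ fixes $(0,e^1)$. Then $g(e_1,0)=(w,m)$ is null, with $w^1=1$. An element of $GL_n(\mathbb Z)$ fixing $e^1$ makes $w=e_1$, and then $m_1=0$. The shift by $B=e^1\wedge m$ makes $m=0$. Now $g$ fixes a hyperbolic plane, and we conclude by induction on $n$.

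It remains to realise products of generators. Given two sets of lattice data, form the fibre product over the middle lattice and add the two 2-forms. By Fubini's theorem, the resulting map $\Phi$ is the composite of the given ones, up to sign. By Lemma 1(b), its isometry is the product of the given isometries.

The new data may have $\ker p\cap\ker\hat p\neq0$. In that case take a primitive vector $\gamma_0$ in this intersection. By Lemma 1(a), $\iota_{\gamma_0}f$ is primitive, so $f(\gamma_0,\gamma_1)=1$ for some $\gamma_1$. Let $\Gamma'$ be the $f$-orthogonal complement of $\gamma_0$ and $\gamma_1$. Then
$$\Gamma=\Gamma'\oplus\mathbb Z\gamma_0\oplus\mathbb Z\gamma_1,\qquad f=f'+\epsilon^0\wedge\epsilon^1,$$
where $\epsilon^0,\epsilon^1$ are the coordinates dual to $\gamma_0,\gamma_1$.

Every $(\gamma,m,\hat m)\in L$ has $f(\gamma,\gamma_0)=0$, so $\gamma\in\Gamma'+\mathbb Z\gamma_0$. By Lemma 1(b), $p$ and $\hat p$ therefore remain surjective on $\Gamma'$.

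The forms $p^*\alpha$ and $\hat p^*\beta$ do not involve $\epsilon^0$. So replacing $(\Gamma,f)$ by $(\Gamma',f')$ changes the pairing $\int\hat p^*\beta\wedge e^f\wedge p^*\alpha$, and hence $\Phi$, by at most a sign. This lowers the rank of $\Gamma$ and preserves $g$. After finitely many steps the kernels intersect trivially. ∎
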